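\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Pro}[theorem]{Proposition}
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{Example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Sv}{{\mathcal S}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title{Self-Affine Tiles with Prime Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be an expanding $n\times n$ integer matrix such that $|\det A|=p$ is prime. We prove that a set of $p$ integer vectors containing $0$ generates a self-affine tile if and only if it is the image, under a power of $A$, of a complete residue system modulo $A$. This settles a problem left open by Lagarias and Wang in 1996, and it implies that all these tiles are lattice tiles and spectral sets. When $|\det A|$ is a product of two distinct primes, we show that the primitive tile digit sets are exactly the primitive modulo product-forms, which extends a theorem of Lau and Rao from $\R$ to $\R^n$. We also treat $|\det A|=4$. The proofs rest on a finiteness theorem for the torsion points whose orbits avoid the zeros of the mask.
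\end{abstract}

\section{\bf Introduction}

Let $A$ be an $n\times n$ integer matrix whose eigenvalues all have modulus greater than $1$, and let $b=|\det A|$. A finite set $\D\subset\Z^n$ determines the compact set
$$
K=K(A,\D)=\Big\{\sum_{k=1}^\infty A^{-k}d_k:\ d_k\in\D\Big\},
$$
which satisfies $AK=K+\D$. If $\#\D=b$ and $K$ has positive Lebesgue measure, then $K$ tiles $\R^n$ by translations [LW3]. In this case $K$ is called a {\it self-affine tile} and $\D$ a {\it tile digit set}. After a translation we may assume, and always do, that $0\in\D$. We call $\D$ {\it primitive} if it lies in no proper $A$-invariant subgroup of $\Z^n$. For a tile digit set, the smallest $A$-invariant subgroup containing $\D$ has rank $n$, because its linear span contains $K$. Hence a change of basis makes $\D$ primitive.

\medskip

Every complete residue system of $\Z^n$ modulo $A\Z^n$ is a tile digit set [B]. When $b$ is composite there can be other primitive ones, such as $\{0,1,8,9\}$ for $A=4$. Kenyon [K] proved that there are no others if $n=1$ and $b=p$ is prime. Lagarias and Wang [LW1] extended this to $\R^n$ under the hypothesis $p\Z^n\not\subset A^2\Z^n$ (see also [Li]), and left open whether the hypothesis can be dropped:

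\vspace{0.1cm}

{\it If $|\det A|$ is prime, is every primitive tile digit set a complete residue system modulo $A$?}

\vspace{0.1cm}

\noindent He and Lau [HL] gave a positive answer when $\D$ spans $\R^n$, which requires $p>n$. Neither result applies, for instance, to the companion matrix of $x^n-p$ with $n\ge p$. For composite $b$, the tile digit sets on the line have been classified for $b=p^\alpha$ [LW1], $b=pq$ [LR] and $b=p^\alpha q$ [LLR2]. In the plane, An and Lau [AL] treated $A=pI$. Recently An and He [AH] characterized the tile digit sets of any $A$ through a skew-product decomposition of $\D+A\D+\cdots+A^{N-1}\D$ for some $N$. That description involves an unspecified power of $A$, whereas our concern is the form of $\D$ itself.

\medskip

The known cases of this question are recalled in the work of Fu, He and Lau [FHL] on spectral self-similar tiles in $\R$, which builds on the modulo product-forms of [LLR1]. They read the summands of a digit set from the roots of unity at which its mask vanishes, and disregard the changes of the digits that these roots do not detect. On the line this is organized by cyclotomic polynomials, and it is remarked in [FHL] that their substitute in $\R^n$ is unclear. In our classification, the primary parts of the groups $\Z^n/A^k\Z^n$ play a similar role. Our main result answers the question above.

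\begin{theorem}\label{th1.1}
Suppose that $|\det A|=p$ is prime, $0\in\D\subset\Z^n$ and $\#\D=p$. Then $\D$ is a tile digit set if and only if $\D=A^\ell\E$ for some $\ell\ge0$ and some complete residue system $\E$ of $\Z^n$ modulo $A\Z^n$. In particular, every primitive tile digit set is a complete residue system.
\end{theorem}

Recall that $K$ is a {\it spectral set} if $L^2(K)$ has an orthogonal basis of exponentials.

\begin{Cor}\label{th1.2}
If $|\det A|$ is prime, then every self-affine tile $K(A,\D)$ with $\D\subset\Z^n$ tiles $\R^n$ by a lattice and is a spectral set.
\end{Cor}

The method also handles two prime factors. For finite sets $\D,\D'$ and a lattice $\Gamma$, we write $\D\equiv\D'\pmod\Gamma$ if some bijection from $\D$ to $\D'$ moves each point by a vector of $\Gamma$.

\begin{theorem}\label{th1.3}
Suppose that $|\det A|=pq$, where $p,q$ are distinct primes, and let $\D\subset\Z^n$ be primitive with $0\in\D$ and $\#\D=pq$. Then $\D$ is a tile digit set if and only if, possibly after interchanging $p$ and $q$,
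\begin{equation}\label{eq1.1}
\D\equiv\E_0\oplus A^\ell\E_1\pmod{A^{\ell+1}\Z^n}
\end{equation}
for some $\ell\ge0$. Here $\E_0$ is a complete residue system of $\Z^n$ modulo $P_1=A\Z^n+p\Z^n$, and $\E_1$ is a complete residue system of $P_1$ modulo $A\Z^n$.
\end{theorem}

For $n=1$ this is the theorem of Lau and Rao [LR]. We obtain a similar description for $b=4$ in Proposition \ref{th5.1}. In particular, the tile digit sets are now explicit for all $b\le7$ in every dimension.

\medskip

The proofs have two ingredients. The first is Theorem \ref{th3.1}, which says that an integral self-affine measure is absolutely continuous exactly when a certain tree of torsion points is finite. It refines the Fourier criterion of [K] and [LW1]. On the line it is due to Protasov [Pr], and it underlies [LLR1]. For tiles in $\R^n$ it is essentially the Fourier form of the periodic self-replicating multiple tiling found in [AH], and that case should be credited to An and He. We give a short proof which does not use their work and allows arbitrary digits and weights. The second ingredient replaces Galois conjugation. On the line, a mask that vanishes at one root of unity vanishes at all roots of the same order, and this fills a whole level of the $p$-primary tree. In $\R^n$ such a level may split into many Galois orbits. We show instead, by choosing one point at a time, that a digit set of the wrong form leaves an infinite branch free of zeros.

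\medskip

Section 2 sets up the tree and two lemmas on vanishing sums. In Section 3 we prove the finiteness theorem and Theorem \ref{th1.1}, and introduce the modulo product-forms. Section 4 contains the proof of Theorem \ref{th1.3}, and Section 5 deals with four digits. Some open questions are collected in Section 6.

\bigskip

\section{\bf Preliminaries}

Let $A^*$ be the transpose of $A$. We regard $\xi\in\R^n/\Z^n$ as a character of $\Z^n$, and write $\xi(x)=e^{-2\pi i\langle\xi,x\rangle}$. Thus
$$
(\xi+\eta)(x)=\xi(x)\eta(x),\qquad (A^*\xi)(x)=\xi(Ax).
$$
Put
$$
X_k=\{\xi\in\R^n/\Z^n:\ A^{*k}\xi=0\},\qquad X=\bigcup_{k\ge0}X_k .
$$
Then $X_k$ is the character group of $\Z^n/A^k\Z^n$ and has order $b^k$. The map $A^*$ sends $X_{k+1}$ onto $X_k$ with kernel $X_1$.

The {\it level} of $\xi\in X$ is the least $k$ with $\xi\in X_k$. The {\it successors} of $\xi$ are the solutions $\eta$ of $A^*\eta=\xi$. They form a coset of $X_1$, and if $\xi\ne0$ their level exceeds that of $\xi$ by one. A {\it branch} is a sequence $(\xi_k)_{k\ge1}$ with $\xi_1\in X_1\setminus\{0\}$ and $A^*\xi_{k+1}=\xi_k$, so that $\xi_k$ has level $k$. We set $\xi_k=0$ for $k\le0$.

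\medskip

Let $\D\subset\Z^n$ be finite, and let $(w_d)_{d\in\D}$ be positive weights with sum $1$. By [H] there is a unique compactly supported probability measure $\mu$ with $\mu(\cdot)=\sum_dw_d\,\mu(A\cdot-d)$, and its support is $K(A,\D)$. With the {\it mask} $m(\xi)=\sum_dw_d\,\xi(d)$, its Fourier transform satisfies
\begin{equation}\label{eq2.1}
\widehat\mu(A^*\xi)=m(\xi)\widehat\mu(\xi),\qquad
\widehat\mu(\xi)=\prod_{j=1}^\infty m(A^{*-j}\xi),\qquad \xi\in\R^n .
\end{equation}
We say that $\xi\in X$ {\it survives} if it belongs to
$$
\Sv=\{\xi\in X:\ m(A^{*j}\xi)\ne0\ \hbox{ for all } j\ge0\}.
$$
Clearly $0\in\Sv$ and $A^*\Sv\subset\Sv$. A successor of a surviving point survives unless it is a zero of $m$.

When $\#\D=b$ we take equal weights. In that case {\it $\D$ is a tile digit set if and only if $\mu$ is absolutely continuous}. Indeed, if $|K|>0$, then $|AK|=b|K|$ forces the sets $K+d$ to be essentially disjoint. Hence the normalized Lebesgue measure on $K$ satisfies the equation defining $\mu$. The converse is clear.

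For a finite set $E\subset\Z^n$ we write
$$
F_E(\xi)=\sum_{d\in E}\xi(d),
$$
so that $m=b^{-1}F_\D$ for equal weights. If $\Gamma$ is a lattice, the nonempty intersections of $\D$ with the cosets of $\Gamma$ are called the {\it classes of $\D$ modulo $\Gamma$}.

\begin{Lem}\label{th2.1}
Let $Y$ be a subgroup of $X_1$, and let $\Gamma=\{x\in\Z^n:\gamma(x)=1 \hbox{ for all }\gamma\in Y\}$. If $F_\D$ vanishes on $\eta+Y$, then $F_E(\eta)=0$ for every class $E$ of $\D$ modulo $\Gamma$.
\end{Lem}

\noindent{\bf Proof.} For $a\in E$, the orthogonality of characters gives
$$
F_E(\eta)=\frac1{\#Y}\sum_{\gamma\in Y}\overline{\gamma(a)}\,F_\D(\eta+\gamma).\qquad\Box
$$

\medskip

For a prime $p$, a {\it $p$-gon} is a set $\{\omega e^{2\pi ij/p}:0\le j<p\}$ with $|\omega|=1$. We will use de Bruijn's theorem in the following form.

\begin{Lem}[{[dB]}, see also {[LL]}]\label{th2.2}
Let $p,q$ be distinct primes. Suppose that finitely many roots of unity, not necessarily distinct, have orders of the form $p^iq^j$ and add up to $0$. Then they can be partitioned into $p$-gons and $q$-gons. If all the orders are powers of $p$, then only $p$-gons occur, so the number of terms is divisible by $p$.
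\end{Lem}

\bigskip

\section{\bf Prime determinants and modulo product-forms}

We begin with the finiteness theorem. It needs no assumption on $b$, on $\#\D$ or on the weights.

\begin{theorem}\label{th3.1}
The measure $\mu$ is absolutely continuous if and only if $\Sv$ is finite.
\end{theorem}

\noindent{\bf Proof.} Suppose that $\Sv$ is finite, and let $z\in\Z^n\setminus\{0\}$. Since $A^{*-j}z\to0$, some $A^{*-j}z$ is not in $\Z^n$. Hence the level of $A^{*-j}z$ tends to infinity, and this point does not survive for large $j$. As $m=1$ on $\Z^n$, it follows that $m(A^{*-i}z)=0$ for some $i\ge1$. So $\widehat\mu(z)=0$ by (\ref{eq2.1}). The image of $\mu$ in $\R^n/\Z^n$ is therefore the Haar measure, and $\mu$ is absolutely continuous.

\medskip

Conversely, suppose that $d\mu=f\,dx$, and consider the trigonometric polynomial
$$
g(\xi)=\sum_{z\in\Z^n}\mu\big(z+[0,1)^n\big)\,\xi(z).
$$
We claim that
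\begin{equation}\label{eq3.1}
g(0)=1,\qquad g=0\ \hbox{ on }\ \Sv\setminus\{0\}.
\end{equation}
The first assertion is obvious. For $z\in\Z^n\setminus\{0\}$ we have $\widehat\mu(A^{*k}z)=\widehat\mu(z)$ for all $k\ge0$, so $\widehat\mu(z)=0$ by the Riemann--Lebesgue lemma. Let $\xi\in\Sv$ have level $k\ge1$, and let $\lambda\in\R^n$ be any representative of $\xi$. Then $A^{*k}\lambda\in\Z^n\setminus\{0\}$, and
$$
0=\widehat\mu(A^{*k}\lambda)=\widehat\mu(\lambda)\prod_{j=0}^{k-1}m(A^{*j}\xi).
$$
The product is not zero. Hence $\widehat\mu$ vanishes on $\lambda+\Z^n$. The values of $\widehat\mu$ on $\lambda+\Z^n$ are the Fourier coefficients of the $\Z^n$-periodic function
$$
x\mapsto\sum_{z\in\Z^n}f(x+z)e^{-2\pi i\langle\lambda,x+z\rangle}.
$$
Therefore $\sum_zf(x+z)\xi(z)=0$ for a.e. $x$. Integrating over $[0,1)^n$, we obtain $g(\xi)=0$, which proves (\ref{eq3.1}).

\medskip

The ring of trigonometric polynomials is a ring of Laurent polynomials in $n$ variables, so it is Noetherian. Let $I_k$ be the ideal of those which vanish at all surviving points of level at least $k$. Then $g\in I_1\subset I_2\subset\cdots$, and there is $k\ge1$ with $I_k=I_{k+1}$.

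If $h\in I_k$, then $h\circ A^*\in I_{k+1}$, because $A^*$ preserves $\Sv$ and lowers positive levels by one. Thus $I_k$ is invariant under $h\mapsto h\circ A^*$, and $g\circ A^{*j}\in I_k$ for all $j\ge 0$. If some $\xi\in\Sv$ had level $j\ge k$, we would get
$$
0=g(A^{*j}\xi)=g(0)=1 .
$$
Hence $\Sv\subset X_{k-1}$. \qquad$\Box$

\begin{Pro}\label{th3.2}
Let $\D$ be a tile digit set.

\ (i) Every branch contains a zero of $F_\D$.

(ii) If $\D$ is not a complete residue system modulo $A\Z^n$, then there is $\eta\in X$ such that $F_E(\eta)=0$ for every class $E$ of $\D$ modulo $A\Z^n$.
\end{Pro}

\noindent{\bf Proof.} A branch without zeros would be an infinite subset of $\Sv$. This proves (i).

In (ii), $F_\D$ does not vanish identically on $X_1\setminus\{0\}$, so $\Sv\ne\{0\}$. Take $\xi\in\Sv$ of the largest level. None of its successors survives, so $F_\D$ vanishes on a coset $\eta+X_1$. Now apply Lemma \ref{th2.1} with $Y=X_1$. \qquad$\Box$

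\bigskip

\noindent{\bf Proof of Theorem \ref{th1.1}.} We have $K(A,A^\ell\E)=A^\ell K(A,\E)$, so the sufficiency follows from [B].

Conversely, let $\D$ be a tile digit set. Since $A$ is expanding, $\bigcap_\ell A^\ell\Z^n=\{0\}$. Hence there is a largest $\ell\ge0$ with $\D\subset A^\ell\Z^n$. The set $\E=A^{-\ell}\D$ is a tile digit set, it contains $0$, and it is not contained in $A\Z^n$. So it has at least two classes modulo $A\Z^n$, and each class has fewer than $p$ elements.

Suppose that $\E$ is not a complete residue system. By Proposition \ref{th3.2}(ii), there is $\eta\in X$ with $F_E(\eta)=0$ for each class $E$. The order of $\eta$ is a power of $p$, since $\#X_k=p^k$. By Lemma \ref{th2.2}, $p$ divides $\#E$, a contradiction.

Finally, if $\D$ is primitive, then $\D\not\subset A\Z^n$ and $\ell=0$. \qquad$\Box$

\bigskip

\noindent{\bf Proof of Corollary \ref{th1.2}.} By Theorem \ref{th1.1}, the tile is an affine image of $K(A,\E)$, where $\E$ is a complete residue system. Lagarias and Wang [LW2, Theorem 1.1] proved that such a set $K(A,\E)$ tiles $\R^n$ by some lattice. By Fuglede's theorem [F], the dual of a tiling lattice gives an orthogonal basis of exponentials. \qquad$\Box$

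\bigskip

For the rest of this section, and in Section 4, let $b=pq$ with $p,q$ distinct primes. Let $X^p$ and $X^q$ be the subgroups of $X$ whose elements have order a power of $p$ and of $q$, respectively. Then $X=X^p\oplus X^q$. The group $X_k^p=X_k\cap X^p$ has order $p^k$, and $A^*$ maps $X^p_{k+1}$ onto $X^p_k$ with kernel $X_1^p$. The same holds for $q$. The lattices annihilated by $X_k^p$ and $X_k^q$ are
$$
P_k=A^k\Z^n+p^k\Z^n,\qquad Q_k=A^k\Z^n+q^k\Z^n .
$$
They have indices $p^k$ and $q^k$ in $\Z^n$, and $P_k\cap Q_k=A^k\Z^n$. Since $A^*$ maps $X^p_{k+1}$ onto $X^p_k$, we also have
\begin{equation}\label{eq3.2}
P_{\ell+1}\cap Q_\ell=A^\ell P_1 .
\end{equation}
For $n=1$, the set $X^p_k\setminus X^p_{k-1}$ corresponds to the roots of the cyclotomic polynomial $\Phi_{p^k}$, and $P_k=p^k\Z$.

\begin{Def}\label{th3.3}
A digit set $\D$ satisfying (\ref{eq1.1}) is called a {\it modulo product-form}.
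\end{Def}

For $\ell=0$ the modulo product-forms are just the complete residue systems.

\begin{Pro}\label{th3.4}
Every modulo product-form is a tile digit set.
\end{Pro}

\noindent{\bf Proof.} The characters in $X_{\ell+1}$ are trivial on $A^{\ell+1}\Z^n$. Hence
\begin{equation}\label{eq3.3}
F_\D(\xi)=F_{\E_0}(\xi)\,F_{\E_1}(A^{*\ell}\xi),\qquad\xi\in X_{\ell+1}.
\end{equation}
Let $\xi$ have level $\ell+1$, and put $\gamma=A^{*\ell}\xi\in X_1\setminus\{0\}$. If $\gamma\in X_1^p$, then $F_{\E_0}(\gamma)=0$, and so $F_\D(\gamma)=0$. Otherwise $\gamma$ is a nontrivial character of $P_1/A\Z^n$. Then $F_{\E_1}(\gamma)=0$, and so $F_\D(\xi)=0$. In both cases $\xi$ does not survive. Thus $\Sv\subset X_\ell$, and Theorem \ref{th3.1} applies. \qquad$\Box$

\begin{Example}
Let $A=\left(\begin{smallmatrix}0&6\\1&0\end{smallmatrix}\right)$, so that $A\Z^2=6\Z\times\Z$ and $A^2=6I$. Take $p=2$, $\ell=1$, $\E_0=\{0,1\}\times\{0\}$ and $\E_1=\{0,2,4\}\times\{0\}$. Then $\D=\{0,1\}\times\{0,2,4\}$ is a primitive tile digit set, and it is not a complete residue system. It remains a tile digit set when its nonzero digits are moved by arbitrary vectors of $6\Z^2$.
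\end{Example}

\bigskip

\section{\bf Proof of Theorem \ref{th1.3}}

In view of Proposition \ref{th3.4}, only the necessity remains. Throughout this section, $\D$ is a primitive tile digit set which is not a complete residue system. The lattices $P_1$ and $Q_1$ are proper and $A$-invariant, so
\begin{equation}\label{eq4.1}
\D\not\subset P_1,\qquad\D\not\subset Q_1 .
\end{equation}
We will split $\D$ into $p$ blocks of $q$ digits, and then locate the differences within the blocks among the lattices $Q_k$ and $P_k$. The letters $\alpha$ and $\beta$ denote elements of $X^p$ and $X^q$, respectively. For $x\in\Z^n$ let
$$
v_p(x)=\sup\{k:x\in P_k\},\qquad v_q(x)=\sup\{k:x\in Q_k\}.
$$
The first lemma says that the value $\alpha_k(x)$ along a branch is decided $v_p(x)$ steps in advance.

\begin{Lem}\label{th4.1}
Suppose that $\kappa=v_p(x)$ is finite. Then there is a character $\phi$ of $X^p$ such that
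$$
\alpha(x)=\phi(A^{*\kappa}\alpha)\quad\hbox{for all }\alpha\in X^p,
$$
and $\phi$ maps each coset of $X_1^p$ bijectively onto a $p$-gon. The same holds with $q$ in place of $p$.
\end{Lem}

\noindent{\bf Proof.} The character $\alpha\mapsto\alpha(x)$ of $X^p$ is trivial on $X_\kappa^p$, which is the kernel of the surjection $A^{*\kappa}:X^p\to X^p$. This defines $\phi$. Since $x\notin P_{\kappa+1}$, the character $\phi$ is nontrivial on $A^{*\kappa}X^p_{\kappa+1}=X_1^p$, a group of order $p$. \qquad$\Box$

\begin{Lem}\label{th4.2}
Possibly after interchanging $p$ and $q$, the set $\D$ has $p$ classes $\D_1,\dots,\D_p$ modulo $P_1$. Each of them has $q$ elements and lies in one coset of $A\Z^n$. Moreover, $F_{\D_1},\dots,F_{\D_p}$ have a common zero in $X$.
\end{Lem}

\noindent{\bf Proof.} Let $\eta$ be as in Proposition \ref{th3.2}(ii), and apply Lemma \ref{th2.2} to each class of $\D$ modulo $A\Z^n$. Altogether this produces $r$ $p$-gons and $s$ $q$-gons, with $rp+sq=pq$. Hence $r=0$ or $s=0$, and we name the primes so that $r=0$. Then every class modulo $A\Z^n$ has cardinality divisible by $q$.

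We claim that no nonzero point of $X^p$ survives. Otherwise take such a point of the largest level. Its successors in $X^p$ form a coset of $X_1^p$ on which $F_\D$ vanishes. By Lemmas \ref{th2.1} and \ref{th2.2}, every class of $\D$ modulo $P_1$ has cardinality divisible by $p$. Such a class is a union of classes modulo $A\Z^n$, so its cardinality is also divisible by $q$. Then there is only one class, contrary to (\ref{eq4.1}).

By the claim, $F_\D$ vanishes on $X_1^p\setminus\{0\}$. This means that each of the $p$ cosets of $P_1$ contains exactly $q$ digits. The classes modulo $A\Z^n$ have at least $q$ elements, so they coincide with the classes modulo $P_1$. The point $\eta$ is the required common zero. \qquad$\Box$

\bigskip

We call $\D_1,\dots,\D_p$ the {\it blocks}, and fix $a_j\in\D_j$. Since each block lies in one coset of $A\Z^n$,
\begin{equation}\label{eq4.2}
F_{\D_j}(\eta+\gamma)=\gamma(a_j)F_{\D_j}(\eta),\qquad\eta\in X,\ \gamma\in X_1 .
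\end{equation}
Let $\Delta_j=(\D_j-\D_j)\setminus\{0\}$ and $\Delta=\bigcup_j\Delta_j$. By Lemma \ref{th2.2}, a sum $F_{\D_j}(\alpha+\beta)$ can vanish only if its $q$ terms form a single $q$-gon. In that case $\alpha(x)\beta(x)$ has order $q$ for all $x\in\Delta_j$. Separating the $p$-part and the $q$-part, we obtain
\begin{equation}\label{eq4.3}
F_{\D_j}(\alpha+\beta)=0\ \Longrightarrow\
\alpha(x)=1\ \hbox{ and }\ \beta(x)\hbox{ has order }q,\ \hbox{ for all }x\in\Delta_j .
\end{equation}
Applied at the common zero, this shows that $v_q$ is finite on $\Delta$. Put
$$
\ell=\min_{x\in\Delta}v_q(x).
$$
Since $\Delta\subset A\Z^n$, we have $\ell\ge1$ and $v_p\ge1$ on $\Delta$.

\begin{Lem}\label{th4.3}
We have $v_q(y)=\ell$ for every $y\in\Delta$.
\end{Lem}

\noindent{\bf Proof.} Choose $x\in\Delta_i$ with $v_q(x)=\ell$, and suppose that some $y\in\Delta_j$ has $v_q(y)>\ell$. Let $\phi$ be the character of $X^q$ attached to $x$ by Lemma \ref{th4.1}.

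We first construct a branch $(\beta_k)$ in $X^q$. Take any $\beta_1\in X_1^q\setminus\{0\}$. For $k\ge2$, the values of $\phi$ at the successors of $\beta_{k-1}$ in $X^q$ form a $q$-gon. Only $q-1$ roots of unity have order $q$, so we can choose a successor $\beta_k$ for which $\phi(\beta_k)$ does not have order $q$.

Now $\beta_k(x)=\phi(\beta_{k-\ell})$. This number equals $1$ for $k\le\ell$, and it does not have order $q$ for $k\ge\ell+2$. Also $\beta_{\ell+1}(y)=1$, because $y\in Q_{\ell+1}$. By (\ref{eq4.3}), for every $\alpha\in X^p$,
\begin{equation}\label{eq4.4}
F_{\D_i}(\alpha+\beta_k)\ne0\quad(k\ne\ell+1),\qquad F_{\D_j}(\alpha+\beta_{\ell+1})\ne0 .
\end{equation}

Next we choose $\alpha_k\in X^p$ inductively, starting from $\alpha_0=0$. The successors of $\alpha_{k-1}$ in $X^p$ form a coset $\alpha+X_1^p$. The blocks are the classes of $\D$ modulo $P_1$. So by (\ref{eq4.4}) and Lemma \ref{th2.1}, $F_\D$ does not vanish identically on $\alpha+\beta_k+X_1^p$. Take $\alpha_k\in\alpha+X_1^p$ with $F_\D(\alpha_k+\beta_k)\ne0$.

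Since $\beta_1\ne0$, the sequence $(\alpha_k+\beta_k)$ is a branch. It contains no zero of $F_\D$, which contradicts Proposition \ref{th3.2}(i). \qquad$\Box$

\begin{Lem}\label{th4.4}
We have $v_p(x)\ge\ell+1$ for every $x\in\Delta$.
\end{Lem}

\noindent{\bf Proof.} Suppose that $x\in\Delta_i$ and $\kappa=v_p(x)\le\ell$, so that $1\le\kappa\le\ell$. Let $\phi$ be the character of $X^p$ attached to $x$ by Lemma \ref{th4.1}. Starting from $\xi_0=0$, we will choose successive points $\xi_k=\alpha_k+\beta_k$ with $A^*\xi_k=\xi_{k-1}$ and
\begin{equation}\label{eq4.5}
F_\D(\xi_k)\ne0,\qquad\phi(\alpha_k)\ne1\qquad(k\ge1).
\end{equation}
In particular $\alpha_1\ne0$. So $(\xi_k)$ is a branch without zeros, and this contradicts Proposition \ref{th3.2}(i).

Let $k\ge1$, and assume that $\xi_0,\dots,\xi_{k-1}$ have been chosen. Let $\eta=\alpha+\beta$ be a successor of $\xi_{k-1}$. The character $\phi$ takes the value $1$ at most once on $\alpha+X_1^p$. Hence we may choose $\eta$ so that
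\begin{equation}\label{eq4.6}
\phi(\alpha+\gamma)\ne1\quad\hbox{for all }\gamma\in X_1^p\setminus\{0\}.
\end{equation}
We first note that
\begin{equation}\label{eq4.7}
F_{\D_i}(\eta)\ne0 .
\end{equation}
Indeed, if $k\le\kappa$, then $\beta\in X^q_k\subset X^q_\ell$, and so $\beta(x)=1$. If $k>\kappa$, then $1\le k-\kappa\le k-1$, and so $\alpha(x)=\phi(\alpha_{k-\kappa})\ne1$. In either case (\ref{eq4.7}) follows from (\ref{eq4.3}).

By (\ref{eq4.6}), it suffices to find $\gamma\in X_1^p\setminus\{0\}$ and $\delta\in X_1^q$ with $F_\D(\eta+\gamma+\delta)\ne0$. Suppose that there are none. Then (\ref{eq4.2}) gives
$$
\sum_{j=1}^p\gamma(a_j)\,\delta(a_j)F_{\D_j}(\eta)=0
\qquad\hbox{for all }\gamma\in X_1^p\setminus\{0\},\ \delta\in X_1^q .
$$
The points $a_j$ form a complete residue system modulo $P_1$. Hence, for each $\delta$, the number $\delta(a_j)F_{\D_j}(\eta)$ is independent of $j$. Taking $\delta=0$ and using (\ref{eq4.7}), we see that the $F_{\D_j}(\eta)$ are all equal and nonzero. Therefore $\delta(a_j)$ is independent of $j$ for every $\delta\in X_1^q$. Thus all the $a_j$, and hence all the digits, lie in one coset of $Q_1$. As $0\in\D$, this contradicts (\ref{eq4.1}).

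So $\xi_k$ can be chosen to satisfy (\ref{eq4.5}), and the induction is complete. \qquad$\Box$

\bigskip

\noindent{\bf Proof of Theorem \ref{th1.3}.} A complete residue system satisfies (\ref{eq1.1}) with $\ell=0$, so let $\D$ be as above. By Lemmas \ref{th4.3}, \ref{th4.4} and (\ref{eq3.2}),
$$
\D_j=a_j+A^\ell C_j\quad\hbox{with}\quad C_j\subset P_1 .
$$
By Lemma \ref{th4.3}, the elements of $\D_j$ are distinct modulo $Q_{\ell+1}$, and hence modulo $A^{\ell+1}\Z^n$. So the $q$ elements of $C_j$ are distinct modulo $A\Z^n$. The index of $A\Z^n$ in $P_1$ is $q$, so each $C_j$ is a complete residue system of $P_1$ modulo $A\Z^n$. Therefore (\ref{eq1.1}) holds with $\E_0=\{a_1,\dots,a_p\}$ and $\E_1=C_1$. \qquad$\Box$

\bigskip

\section{\bf Tile digit sets with four elements}

When $b=p^2$, the group $X$ has only one primary part and the argument of Section 4 is not available. For $p=2$ we can replace it by a count of successors.

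\begin{Pro}\label{th5.1}
Suppose that $|\det A|=4$, and let $\D$ be primitive with $0\in\D$ and $\#\D=4$. Then $\D$ is a tile digit set if and only if it is a complete residue system, or
\begin{equation}\label{eq5.1}
\D=\{0,\ A^\ell x,\ a,\ a+A^\ell y\},
\end{equation}
where $\ell\ge1$, the vector $a$ generates $\Z^n/A\Z^n$, and $x\equiv y\equiv2a\pmod{A\Z^n}$.
\end{Pro}

\noindent{\bf Proof.} For any set of the shape (\ref{eq5.1}) we have
\begin{equation}\label{eq5.2}
F_\D(\eta)=c_x(\eta)+\eta(a)c_y(\eta),\qquad c_z(\eta):=1+(A^{*\ell}\eta)(z).
\end{equation}
Suppose that $a,x,y$ are as stated. Let $\xi$ have level $\ell+1$, and put $\gamma=A^{*\ell}\xi$. If $\gamma$ has order $2$, then $F_\D(\gamma)=2+2\gamma(a)=0$. If $\gamma$ has order $4$, then $c_x(\xi)=c_y(\xi)=0$, so $F_\D(\xi)=0$. Hence $\Sv\subset X_\ell$, and $\D$ is a tile digit set by Theorem \ref{th3.1}.

\medskip

Conversely, let $\D$ be a tile digit set which is not a complete residue system. By Proposition \ref{th3.2}(ii) and Lemma \ref{th2.2}, its classes modulo $A\Z^n$ have even cardinality. By primitivity there are two of them. So $\D$ has the shape (\ref{eq5.1}) with $\ell\ge1$. Taking $\ell$ maximal, we may assume that one of $x,y$, call it $z$, is not in $A\Z^n$. The group $\Z a+A\Z^n$ is $A$-invariant and contains $\D$, so $a$ generates $\Z^n/A\Z^n$.

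Choose $\xi_1\in X_1$ of order $4$. Then $\xi_1(a)=\pm i$ and $F_\D(\xi_1)\ne0$. Suppose that $\xi_1(x)$ and $\xi_1(y)$ are not both $-1$. We will extend $\xi_1$ to a branch with $F_\D(\xi_k)\ne0$ and $\xi_k(z)\ne-1$ for all $k\ge2$.

Assume that $\xi_1,\dots,\xi_{k-1}$ have been chosen. On the four successors $\eta$ of $\xi_{k-1}$, the pair $(c_x,c_y)$ has the constant value
$$
\big(1+\xi_{k-\ell}(x),\ 1+\xi_{k-\ell}(y)\big).
$$
This value is not $(0,0)$. That is clear for $k\le\ell$, it is our assumption for $k=\ell+1$, and it follows from $\xi_{k-\ell}(z)\ne-1$ for $k\ge\ell+2$. Since $\eta(a)$ takes four distinct values, (\ref{eq5.2}) shows that at most one successor is a zero of $F_\D$. Since $z\notin A\Z^n$, at most two successors have $\eta(z)=-1$. At least one successor is left, and we take it as $\xi_k$.

This branch contradicts Proposition \ref{th3.2}(i). Therefore $\xi_1(x)=\xi_1(y)=-1=\xi_1(2a)$. As $\xi_1$ is injective on $\Z^n/A\Z^n$, we conclude that $x\equiv y\equiv2a\pmod{A\Z^n}$. \qquad$\Box$

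\medskip

For $n=1$ and $A=4$, the proposition gives back the four-element digit sets that appear in [FHL].

\bigskip

\section{\bf Remarks}

As in [FHL], the factorization (\ref{eq3.3}) yields orthogonal exponentials for a modulo product-form. Let $Q_\ell^*$ be the dual lattice of $Q_\ell$, and let $\lambda\in Q_\ell^*\setminus\Z^n$ have level $j$, where $1\le j\le\ell$. Then $\xi=A^{*-(\ell+1-j)}\lambda$ lies in $X_{\ell+1}$, and $A^{*\ell}\xi$ is a nonzero element of $X_1^q$. So $F_\D(\xi)=0$, and $\widehat\mu(\lambda)=0$ by (\ref{eq2.1}). We also know that $\widehat\mu$ vanishes on $\Z^n\setminus\{0\}$.

Hence the exponentials with frequencies in $Q_\ell^*$ are orthogonal in $L^2(K)$, and the translates of $K$ by $Q_\ell$ cover almost every point exactly $|K|/q^\ell$ times. If $|K|=q^\ell$, then $K$ is a lattice tile with spectrum $Q_\ell^*$. This equality can fail for primitive digit sets, already when $\ell=0$, because of the stretched tiles of [LW2]. We have not proved the analogue of Corollary \ref{th1.2} for $b=pq$.

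\medskip

{\bf Q1}. If $|\det A|=pq$, does every integral self-affine tile $K(A,\D)$ tile by a lattice?

\medskip

For $b=p^2$ with $p$ odd, Proposition \ref{th3.2} still shows that the classes modulo $A\Z^n$ have cardinality divisible by $p$, unless $\D$ is a complete residue system. However, our choice of branches does not carry over, because sums over different classes may cancel at all the successors that we would like to use. The case $A=pI$ in the plane is treated in [AL]. Our results suggest the following question.

\medskip

{\bf Q2}. Suppose that $|\det A|=p^2$. Is every primitive tile digit set of the form $\bigcup_{a\in\E}(a+A^\ell C_a)$, where $\ell\ge0$ and each $\E\oplus C_a$ is a complete residue system modulo $A\Z^n$?

\bigskip

\end{document}
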